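\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\seeapp}[1]{\noindent{\bf PROOF} See Appendix \ref{#1}.\hfill$\Box$\medskip}
\newcommand{\proofof}[1]{\medskip\noindent{\bf PROOF of #1}}
\newcommand{\done}{\hfill$\Box$}

\title{A bounded inverse for the inner product operator of\\
locally stationary wavelet processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

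\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture of Nason, von Sachs and Kroisandt (2000) that the
inner product operator of the discrete autocorrelation wavelets has a
bounded inverse for every Daubechies wavelet. This inverse converts the
wavelet periodogram into an estimator of the evolutionary wavelet
spectrum, and its boundedness was known for the Haar and Shannon
wavelets. Our result holds for all compactly supported orthonormal
wavelets, and for their tensor products in every dimension.

We regard the normalised operator as the covariance of a nonstationary
sequence indexed by scale. This covariance dominates a block Toeplitz
operator, and the two have the same lower spectral bound. In the Fourier
domain, an interpolation identity shows that the Toeplitz operator is
nonsingular. It follows that the inverse decays exponentially, is
asymptotically Toeplitz, and is well approximated with finitely many
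scales. In one dimension, the optimal lower bound over the whole
Daubechies family is $(10-6\sqrt2)/21$, and only the Haar wavelet attains
it. We also bound the inverse of the operator that arises from a
differenced time series, for every order of differencing.
\end{abstract}

\section{Introduction}

The locally stationary wavelet (LSW) model of \cite{nsk} is one of the
standard descriptions of a time series whose second order structure
changes over time. It is used for forecasting \citep{fvv}, adaptive
spectral estimation \citep{vv}, the analysis of images \citep{ent}, and
the study of dependence in multivariate series and networks
\citep{peo,jkn}. In this model the local autocovariance at rescaled time
$z$ and lag $\tau$ is
\[
\gamma(z,\tau)=\sum_{j\geq1}S_j(z)\Psi_j(\tau),
\]
where $\Psi_j$ is the autocorrelation of the discrete wavelet at scale
$j$, and $S_j(z)$ is the evolutionary wavelet spectrum. (The LSW
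literature often labels this scale $-j$.)

The wavelet periodogram does not estimate $S_j(z)$. Its limiting
expectation is $\sum_lA_{j,l}S_l(z)$, where
\[
A_{j,l}=\sum_{\tau\in\Z}\Psi_j(\tau)\Psi_l(\tau).
\]
One therefore multiplies the periodogram by the inverse of
$A_J=(A_{j,l};1\leq j,l\leq J)$, where the number of scales $J$ grows with
the sample size. To control the result one needs a bound on $A_J^{-1}$
that is free of $J$. \cite{nsk} showed that each $A_J$ is invertible. They
proved that the infinite matrix $A$ has a bounded inverse for the Haar and
Shannon wavelets, and conjectured the same for all compactly supported
Daubechies wavelets. As far as we know, the conjecture has remained open
for every member of that family other than Haar.

Our aim is to settle the conjecture, with sharp constants. We show that
for every compactly supported orthonormal wavelet
\begin{equation}\label{eq:intro}
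\lambda_*\sum_j2^jx_j^2\;\leq\;\sum_{j,l}x_jA_{j,l}x_l\;\leq\;\sum_j2^jx_j^2
\end{equation}
for all finitely supported real $x$. The best constant $\lambda_*$ is the
minimum of an explicit spectral density, and it is strictly positive.

The approach has parallels with the work of \cite{bs} on graphical models. They
treat the covariances of a nonstationary multivariate series as one
infinite dimensional operator, look for Toeplitz structure in that
operator and its inverse, and analyse this structure in the Fourier
domain. Our operator is indexed by scale in place of time. In their
setting a bounded inverse is a hypothesis (their Assumption 2.1). Here it
is what has to be proved, and the Toeplitz structure supplies the proof.

\medskip
\noindent{\bf Toy Example } For the Haar wavelet, \cite{nsk} computed $A$
in closed form. With $B_{j,l}=2^{-(j+l)/2}A_{j,l}$ their formulas read
\[
B_{j,j}=\tfrac13+\tfrac53\,4^{-j},\qquad
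B_{j,l}=\tfrac12\,2^{-3(l-j)/2}+2^{-(j+3l)/2}\quad(j<l).
\]
The first terms form a Toeplitz matrix, and the second terms disappear at
coarse scales. This splitting underlies their proof for Haar. The Toeplitz
matrix is not diagonally dominant, but its spectral density
$\frac13+\sum_{k\geq1}2^{-3k/2}\cos k\theta$ can be summed and is
positive. Two things are needed for a general wavelet, where such formulas
are unavailable. We must show that the non-Toeplitz part cannot lower the
spectrum, and that the spectral density has no zero.

\medskip
Section \ref{sec:cov} deals with the first point and Section
\ref{sec:fourier} with the second, in every dimension. Section
\ref{sec:finite} describes the inverse and the effect of using finitely
many scales. Section \ref{sec:daub} gives the optimal constant for the
Daubechies family, and Section \ref{sec:diff} treats differenced series.
Proofs are collected in the Appendix.

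\medskip
\noindent{\bf Background. } We draw on two lines of earlier work.

\smallskip
\noindent\underline{\textit{The inner product operator.}} \cite{en} give
recursions for computing $A_J$. \cite{ent} introduce the two dimensional
version of $A$ and establish invertibility. \cite{mkn} derive the matrix
that replaces $A$ when a trend is removed by differencing. For first
differences they bound its rescaled inverse, again for the Haar and
Shannon wavelets. Invertibility of each finite section amounts to linear
independence of the $\Psi_j$. It gives no lower bound that is uniform in
$J$.

\smallskip
\noindent\underline{\textit{Interpolation and inverse decay.}} The
autocorrelation of an orthonormal scaling function is an interpolating
refinable function. For Daubechies wavelets it is the function of
\cite{dd}; see \cite{sb}. We use this fact repeatedly. The interpolation
residual in Appendix \ref{app:diff} is the detail operator of the
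interpolating wavelet transform of \cite{don}. The decay estimates in
Section \ref{sec:finite} use the weighting argument of \cite{ct}; compare
\cite{dms}.

\section{Autocorrelation wavelets and stationarity across scales}\label{sec:cov}

\subsection{Definitions and notation}

We make one assumption throughout.

\begin{assumption}\label{ass}
The wavelet $\psi$ and scaling function $\phi$ are real, compactly
supported, and come from an orthonormal dyadic multiresolution analysis
with a finite low-pass filter $m_0$.
\end{assumption}

Let $p=|m_0|^2$ and $q=1-p$. Let $\Phi$ and $\Psi$ be the autocorrelation
functions of $\phi$ and $\psi$, so that $\widehat\Phi=|\widehat\phi|^2$ and
$\widehat\Psi=|\widehat\psi|^2$, where
$\widehat g(\omega)=\int g(x)e^{-i\omega x}dx$. Write $\delta$ for the
sequence that equals one at the origin and zero elsewhere. The following
facts are standard \citep[Chapters 5 and 6]{daub}. The function $p$ is an
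even trigonometric polynomial with $0\leq p\leq1$, $p(0)=1$ and
$q(\omega)=p(\omega+\pi)$. The functions $\Phi$ and $\Psi$ are even,
continuous and compactly supported, and both equal $\delta$ on $\Z$.
Moreover $\widehat\Phi(0)=1$ and
\begin{equation}\label{eq:facts}
\widehat\Phi(2\omega)=p(\omega)\widehat\Phi(\omega),\qquad
\widehat\Psi(2\omega)=q(\omega)\widehat\Phi(\omega),\qquad
\sum_{k\in\Z}\widehat\Phi(\omega+2\pi k)=1.
\end{equation}

We work on $\Z^d$, so $d=1$ is a time series and $d=2$ an image. For
$e\in\{0,1\}^d$ define
\[
p_e(\omega)=\prod_{i:e_i=0}p(\omega_i)\prod_{i:e_i=1}q(\omega_i),\qquad
\Theta_e(x)=\prod_{i:e_i=0}\Phi(x_i)\prod_{i:e_i=1}\Psi(x_i).
\]
The $r=2^d-1$ indices $e\neq0$ are the directions of the wavelet
transform. The \emph{autocorrelation wavelet} $\Psi_{j,e}$, for $j\geq1$
and $e\neq0$, is the finitely supported sequence with
\begin{equation}\label{eq:Q}
\sum_{\tau\in\Z^d}\Psi_{j,e}(\tau)e^{-i\tau\cdot\omega}=2^{jd}Q_{j,e}(\omega),
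\qquad
Q_{j,e}(\omega)=p_e(2^{j-1}\omega)\prod_{l=0}^{j-2}p_0(2^l\omega).
\end{equation}
The function $2^{jd}Q_{j,e}$ is the squared gain of the discrete wavelet
at scale $j$ and direction $e$, so this is the usual definition. We omit
$e$ when $d=1$. Define
\[
A_{(j,e),(l,f)}=\sum_{\tau\in\Z^d}\Psi_{j,e}(\tau)\Psi_{l,f}(\tau),\qquad
B=\Lambda^{-1/2}A\Lambda^{-1/2},\qquad \Lambda=\mathrm{diag}(2^{jd}).
\]
We write $B_{j,l}$ for the $r\times r$ block of $B$ at scales $j$ and $l$,
and $A_J$, $B_J$ for the sections with scales at most $J$. For vectors
$\|\cdot\|$ is the $\ell_2$ norm, and for matrices it is the operator
norm. The average of $g$ over $[-\pi,\pi]^d$ is $\av(g)$.

Finally, let $\mu(\tau)=\Theta_0(\tau/2)$ for $\tau\in\Z^d$, and define the
refinement operator
\[
(\cU v)(\tau)=\sum_{k\in\Z^d}\mu(\tau-2k)v(k).
\]
The first two parts of the next lemma are well known.

\begin{lemma}\label{lem:basic}
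Suppose Assumption \ref{ass} holds. Then
\begin{itemize}
\item[(i)] $\Psi_{j,e}(\tau)=\Theta_e(\tau/2^j)$, and the Fourier transform
of $\Theta_e(\cdot/2^j)$ is $2^{jd}Q_{j,e}\widehat\Theta_0$.
\item[(ii)] $\mu$ has Fourier series $2^dp_0$, and
$\cU\Psi_{j,e}=\Psi_{j+1,e}$.
\item[(iii)] $\|B\|=1$ and $\|B_{j,l}\|\leq r2^{-|j-l|d/2}$.
\end{itemize}
\end{lemma}
\seeapp{app:cov}

\subsection{The covariance operator and its Toeplitz part}

Let $\{\varepsilon_\tau\}$ be standard Gaussian white noise on $\Z^d$, and
put $X_j^{(e)}=2^{-jd/2}\sum_\tau\Psi_{j,e}(\tau)\varepsilon_\tau$. Then
$\{X_j\}_{j\geq1}$ is an $r$-dimensional nonstationary series with
covariance operator $B$.

We compare it with a stationary series. For a finitely supported
$c=(c_{j,e};j\in\Z,e\neq0)$ let
\[
V_c(x)=\sum_{j,e}c_{j,e}2^{-jd/2}\Theta_e(x/2^j),\qquad x\in\R^d,
\]
and define the real symmetric matrix $T$ by
$\langle c,Tc\rangle=\int_{\R^d}|V_c|^2$. Dilation preserves this integral,
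so $T$ is block Toeplitz: $T_{j,l}$ depends only on $j-l$.

\begin{theorem}\label{thm:compare}
Suppose Assumption \ref{ass} holds. Then
\begin{itemize}
\item[(i)] $\langle c,Bc\rangle\geq\langle c,Tc\rangle$ for every finitely
supported $c$ on the scales $j\geq1$.
\item[(ii)] $B_{j+n,l+n}\rightarrow T_{j,l}$ as $n\rightarrow\infty$, for
all $j,l\in\Z$.
\end{itemize}
\end{theorem}
\seeapp{app:cov}

Thus $\{X_j\}$ is distributed as a stationary series plus an independent
series whose variance tends to zero. The nonstationary part can only raise
the quadratic form, and it has no effect in the limit of coarse scales.

\section{Nonsingularity within the Fourier domain}\label{sec:fourier}

We now take Fourier transforms in the scale index. Let $\Theta$ be the row
vector $(\Theta_e;e\neq0)$, let
$\Omega=\{x\in\R^d:1\leq\max_i|x_i|<2\}$, and define
\begin{equation}\label{eq:Sigma}
F_\theta(x)=\sum_{j\in\Z}2^{-jd/2}e^{ij\theta}\,\Theta(x/2^j),\qquad
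\Sigma(\theta)=\int_\Omega F_\theta(x)^*F_\theta(x)\,dx .
\end{equation}
On a compact subset of $\R^d\setminus\{0\}$ only finitely many terms with
$j<0$ are non-zero, and the terms with $j\geq0$ decay geometrically. Hence
$F_\theta(x)$ is jointly continuous for $x\neq0$, and the $r\times r$
matrix $\Sigma(\theta)$ is continuous.

\begin{proposition}\label{prop:symbol}
Suppose Assumption \ref{ass} holds. Then
\begin{itemize}
\item[(i)] $\Sigma$ is the spectral density of $T$. That is, with
$\widehat c(\theta)=\sum_jc_je^{-ij\theta}\in\C^r$,
\[
\langle c,Tc\rangle=\frac1{2\pi}\int_0^{2\pi}
\widehat c(\theta)^*\Sigma(\theta)\widehat c(\theta)\,d\theta .
\]
\item[(ii)] $\Sigma(\theta)$ is positive definite for every $\theta$.
\end{itemize}
\end{proposition}
\seeapp{app:fourier}

Part (ii) is the central step. A null vector of $\Sigma(\theta)$ would
produce a function that vanishes away from the origin. When we sample this
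function on $\Z^d$, all terms with $j\leq0$ drop out. The remaining terms
satisfy a refinement equation, which has no non-zero solution supported at
the origin.

We can now state the main result. The entries of $A$ grow with the scale,
so we regard $A$ as the operator $\Lambda^{1/2}B\Lambda^{1/2}$, defined on
those $x$ for which $\Lambda^{1/2}x$ and $\Lambda^{1/2}B\Lambda^{1/2}x$ are
square summable.

\begin{theorem}[Bounded inverse]\label{thm:main}
Suppose Assumption \ref{ass} holds, let $d\geq1$, and set
$\lambda_*=\min_\theta\lambda_{\min}(\Sigma(\theta))$. Then
\begin{itemize}
\item[(i)] $\lambda_*>0$, and $\lambda_*$ is the lowest point of the
spectrum of $B$. The eigenvalues $\lambda_{\min}(B_J)$ decrease to
$\lambda_*$ as $J\rightarrow\infty$.
\item[(ii)] $A$ has the bounded inverse
$\Lambda^{-1/2}B^{-1}\Lambda^{-1/2}$. Both $\|A^{-1}\|$ and
$\sup_J\|A_J^{-1}\|$ are at most $2^{-d}\lambda_*^{-1}$.
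\end{itemize}
\end{theorem}
\seeapp{app:fourier}

For $d=1$ this proves (\ref{eq:intro}) and the conjecture of \cite{nsk}.
No smoothness of the wavelet is required.

\section{Inversion with finitely many scales}\label{sec:finite}

The rows of an inverse covariance operator are rescaled coefficients for
the regression of one variable on all the others \citep[Lemma 2.1]{bs}. In
particular, Theorem \ref{thm:main} shows that $X_j^{(e)}$ has variance at
least $\lambda_*$ given all the other variables. The next theorem shows
that the regression mainly involves nearby scales. We write $B_\infty=B$.

\begin{theorem}\label{thm:decay}
Suppose Assumption \ref{ass} holds. There is a $t>0$, depending only on
$\lambda_*$ and $d$, such that the following hold.
\begin{itemize}
\item[(i)] {\bf Decay} For $J\leq\infty$ and $j,l\leq J$,
$\;\|[B_J^{-1}]_{j,l}\|\leq2\lambda_*^{-1}e^{-t|j-l|}$.
\item[(ii)] {\bf Finite sections} For $j,l\leq J<\infty$,
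$\;\|[B_J^{-1}]_{j,l}-[B^{-1}]_{j,l}\|\leq6\lambda_*^{-2}e^{-t(2J-j-l)}$.
\item[(iii)] {\bf Toeplitz limit} As $n\rightarrow\infty$,
$\;[B^{-1}]_{j+n,l+n}\rightarrow
\frac1{2\pi}\int_0^{2\pi}\Sigma(\theta)^{-1}e^{i(j-l)\theta}d\theta$.
\end{itemize}
\end{theorem}
\seeapp{app:finite}

Part (ii) is an inequality of the type introduced by \cite{bax}, and is the
counterpart for scales of Theorem 4.1 in \cite{bs}. In the terminology of
that paper, part (iii) says that $\{X_j\}$ becomes conditionally stationary
at coarse scales.

We next give the consequence for spectral estimation at a fixed rescaled
time, which we suppress.

\begin{corollary}\label{cor:stable}
Suppose Assumption \ref{ass} holds. Let $\|\Lambda^{1/2}S\|<\infty$,
$\gamma=\sum_{j,e}S_{j,e}\Psi_{j,e}$ and
$\beta_{j,e}=\sum_\tau\gamma(\tau)\Psi_{j,e}(\tau)$. Then
\[
\lambda_*\|\Lambda^{1/2}S\|^2\leq\|\gamma\|^2\leq\|\Lambda^{1/2}S\|^2,
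\]
and both constants are optimal. If $\widetilde\beta$ is any estimate of
$\beta_{\leq J}$ and $\widetilde S=A_J^{-1}\widetilde\beta$, then
\[
\|\Lambda^{1/2}(\widetilde S-S_{\leq J})\|\leq
\lambda_*^{-1}\|\Lambda^{-1/2}(\widetilde\beta-\beta_{\leq J})\|
+\lambda_*^{-1/2}\|\Lambda^{1/2}S_{>J}\| .
\]
Here the subscripts denote restriction to the indicated scales.
\end{corollary}
\seeapp{app:finite}

The vector $\beta$ is the limiting expectation of the raw periodogram. An
error bound for the smoothed periodogram therefore carries over to the
corrected periodogram, with constants that do not depend on $J$.

\section{Daubechies wavelets}\label{sec:daub}

In this section $d=1$. We first bound $\lambda_*$ in terms of the share of
the energy of $\psi$ that lies in its nominal octave,
\[
w_0=\frac1\pi\int_\pi^{2\pi}|\widehat\psi(\omega)|^2d\omega .
\]

\begin{lemma}\label{lem:octave}
Suppose Assumption \ref{ass} holds, and let $\kappa=2\sqrt2/3$. Then
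$\lambda_*\geq\big((1+\kappa)w_0-\kappa\big)_+^2$.
\end{lemma}
\seeapp{app:daub}

The Daubechies wavelets with $N$ vanishing moments, whether of extremal
phase or least asymmetric, all have the same $p$. They therefore have the
same constant, which we denote by $\lambda_*(N)$. The Haar wavelet is the
case $N=1$.

\begin{theorem}[Optimal constant]\label{thm:daub}
For the Daubechies wavelets the following hold.
\begin{itemize}
\item[(i)] $\lambda_*(1)=(10-6\sqrt2)/21=0.07212\ldots$, and
$\lambda_*(N)>\lambda_*(1)$ for all $N\geq2$.
\item[(ii)] $1-6N^{-1/2}\leq\lambda_*(N)\leq1-\frac18N^{-1/2}$ for all
$N\geq1$.
\end{itemize}
\end{theorem}
\seeapp{app:daub}

Consequently $\|A^{-1}\|<7$ for every Daubechies wavelet, and the constants
of Section \ref{sec:finite} can be chosen independently of $N$. For the
Shannon wavelet $B$ is the identity. Thus the two previously known cases
give the two extremes, and part (ii) gives the exact order at which the
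Shannon value is approached.

\section{Differenced time series}\label{sec:diff}

Again let $d=1$, and write $\Delta v(\tau)=v(\tau+1)-v(\tau)$. Differencing
a series $m$ times multiplies its spectral density by
$|1-e^{i\omega}|^{2m}$. The matrix that must then be inverted is
\[
A^{(m)}_{j,l}=\sum_{\tau\in\Z}\Delta^m\Psi_j(\tau)\,\Delta^m\Psi_l(\tau);
\]
see \cite{mkn}. The natural normalisation is
$B^{(m)}_{j,l}=2^{(m-1/2)(j+l)}A^{(m)}_{j,l}$. The refinement equation behind
Proposition \ref{prop:symbol} also controls this matrix.

\begin{theorem}\label{thm:diff}
Suppose Assumption \ref{ass} holds, and let $m\geq1$. There is a
$\lambda_m>0$ such that, for all finitely supported real $x$,
\[
\sum_{j,l}x_jA^{(m)}_{j,l}x_l\geq\lambda_m\sum_j2^{j(1-2m)}x_j^2 .
\]
Hence $\sup_J\|(B^{(m)}_J)^{-1}\|\leq\lambda_m^{-1}$.
\end{theorem}
\seeapp{app:diff}

\begin{remark}
If $\Psi$ has $m$ square integrable derivatives, the power $2^{j(1-2m)}$
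cannot be improved. Indeed, $\Delta^m\Psi_j(\tau)$ is the integral of the
$m$th derivative of $\Psi$ over an interval of length $m2^{-j}$, against a
kernel bounded by $2^{-j(m-1)}$. The Cauchy-Schwarz inequality then gives
$A^{(m)}_{j,j}=O(2^{j(1-2m)})$.
\end{remark}

\subsection*{Conclusion}

We have shown that the inner product operator of the LSW model has a
bounded inverse for all compactly supported orthonormal wavelets. The lower
spectral bound of its normalised version equals that of a stationary series
indexed by scale. Arguments that were restricted to the Haar and Shannon
wavelets only for lack of this bound now apply to the whole Daubechies
family. Two quantitative questions remain. We have not determined the
optimal constant over the Daubechies family when $d\geq2$, nor the optimal
$\lambda_m$ in Theorem \ref{thm:diff}.

\begin{thebibliography}{99}
\bibitem[Basu and Subba Rao(2021)]{bs} S. Basu and S. Subba Rao. Graphical
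models for nonstationary time series. arXiv:2109.08709, 2021.
\bibitem[Baxter(1962)]{bax} G. Baxter. An asymptotic result for the finite
predictor. \emph{Math. Scand.}, 10:137--144, 1962.
\bibitem[Combes and Thomas(1973)]{ct} J. M. Combes and L. Thomas. Asymptotic
behaviour of eigenfunctions for multiparticle Schr\"odinger operators.
\emph{Comm. Math. Phys.}, 34:251--270, 1973.
\bibitem[Daubechies(1992)]{daub} I. Daubechies. \emph{Ten Lectures on
Wavelets}. SIAM, 1992.
\bibitem[Demko et al.(1984)]{dms} S. Demko, W. F. Moss and P. W. Smith. Decay
rates for inverses of band matrices. \emph{Math. Comp.}, 43:491--499, 1984.
\bibitem[Deslauriers and Dubuc(1989)]{dd} G. Deslauriers and S. Dubuc.
Symmetric iterative interpolation processes. \emph{Constr. Approx.},
5:49--68, 1989.
\bibitem[Donoho(1992)]{don} D. L. Donoho. Interpolating wavelet transforms.
Technical report, Stanford University, 1992.
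\bibitem[Eckley and Nason(2005)]{en} I. A. Eckley and G. P. Nason. Efficient
computation of the discrete autocorrelation wavelet inner product matrix.
\emph{Stat. Comput.}, 15:83--92, 2005.
\bibitem[Eckley et al.(2010)]{ent} I. A. Eckley, G. P. Nason and R. L.
Treloar. Locally stationary wavelet fields with application to the
modelling and analysis of image texture. \emph{J. R. Stat. Soc. C},
59:595--616, 2010.
\bibitem[Fryzlewicz et al.(2003)]{fvv} P. Fryzlewicz, S. Van Bellegem and
R. von Sachs. Forecasting non-stationary time series by wavelet process
modelling. \emph{Ann. Inst. Statist. Math.}, 55:737--764, 2003.
\bibitem[Jim\'enez-Var\'on et al.(2026)]{jkn} C. F. Jim\'enez-Var\'on, M. I.
Knight and M. A. Nunes. Multiscale dynamic dependence estimation over
networks. arXiv:2606.30399, 2026.
\bibitem[McGonigle et al.(2022)]{mkn} E. T. McGonigle, R. Killick and M. A.
Nunes. Modelling time-varying first and second-order structure of time
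series via wavelets and differencing. \emph{Electron. J. Stat.},
16:4398--4448, 2022.
\bibitem[Nason et al.(2000)]{nsk} G. P. Nason, R. von Sachs and G. Kroisandt.
Wavelet processes and adaptive estimation of the evolutionary wavelet
spectrum. \emph{J. R. Stat. Soc. B}, 62:271--292, 2000.
\bibitem[Park et al.(2014)]{peo} T. Park, I. A. Eckley and H. C. Ombao.
Estimating time-evolving partial coherence between signals via multivariate
locally stationary wavelet processes. \emph{IEEE Trans. Signal Process.},
62:5240--5250, 2014.
\bibitem[Saito and Beylkin(1993)]{sb} N. Saito and G. Beylkin.
Multiresolution representations using the autocorrelation functions of
compactly supported wavelets. \emph{IEEE Trans. Signal Process.},
41:3584--3590, 1993.
\bibitem[Van Bellegem and von Sachs(2008)]{vv} S. Van Bellegem and R. von
Sachs. Locally adaptive estimation of evolutionary wavelet spectra.
\emph{Ann. Statist.}, 36:1879--1924, 2008.
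\end{thebibliography}

\appendix

\section{Proofs for Section \ref{sec:cov}}\label{app:cov}

For a finitely supported $c$ on the scales $j\geq1$ put
\[
u_c=\sum_{j,e}c_{j,e}2^{-jd/2}\Psi_{j,e},\qquad
\widehat u_c=\sum_{j,e}c_{j,e}2^{jd/2}Q_{j,e}.
\]
By definition of $B$ and Parseval's identity,
$\langle c,Bc\rangle=\|u_c\|^2=\av(|\widehat u_c|^2)$.

\proofof{Lemma \ref{lem:basic}} Iterating (\ref{eq:facts}) gives
$\widehat\Theta_e(2^j\omega)=Q_{j,e}(\omega)\widehat\Theta_0(\omega)$, which
is the second claim in (i). The function $Q_{j,e}$ is periodic, and the
$2\pi\Z^d$-translates of $\widehat\Theta_0$ sum to one. So for
$\tau\in\Z^d$, Fourier inversion gives
\[
\Theta_e(\tau/2^j)=\frac1{(2\pi)^d}\int_{\R^d}2^{jd}Q_{j,e}(\omega)
\widehat\Theta_0(\omega)e^{i\tau\cdot\omega}d\omega
=\av\big(2^{jd}Q_{j,e}\,e^{i\tau\cdot\omega}\big)=\Psi_{j,e}(\tau).
\]
This proves (i). The same calculation with $e=0$ and $j=1$ shows that $\mu$
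has Fourier series $2^dp_0$. Hence $\cU v$ has Fourier series
$2^dp_0(\omega)\widehat v(2\omega)$. Since
$Q_{j+1,e}(\omega)=p_0(\omega)Q_{j,e}(2\omega)$, we obtain (ii).

We now prove (iii). By (i), $\Psi_{j,e}(0)=1$, so $\av(Q_{j,e})=2^{-jd}$. The
functions $p_e$, $e\in\{0,1\}^d$, sum to one, so by telescoping
\[
\sum_{j\leq J}\sum_{e\neq0}Q_{j,e}(\omega)=1-\prod_{l<J}p_0(2^l\omega)\leq1 .
\]
The Cauchy-Schwarz inequality gives
$|\widehat u_c|^2\leq\sum_{j,e}|c_{j,e}|^22^{jd}Q_{j,e}$. Averaging, we get
$\langle c,Bc\rangle\leq\|c\|^2$, so $c\mapsto u_c$ extends to all of
$\ell_2$. The vector $c_{j,e}=2^{-jd/2}$ has norm one. For this vector
$\widehat u_c=\sum_{j,e}Q_{j,e}$ is at most one and has average one. It
therefore equals one almost everywhere, and $\|B\|=1$.

Finally, $0\leq\av(Q_{j,e}Q_{l,f})\leq2^{-d\max(j,l)}$. Thus every entry of
$B_{j,l}$ lies between $0$ and $2^{-|j-l|d/2}$, which bounds its norm. \done

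\proofof{Theorem \ref{thm:compare}} By Lemma \ref{lem:basic}(i),
$\widehat V_c=\widehat u_c\widehat\Theta_0$. Plancherel's identity and
periodisation give
\[
\langle c,Tc\rangle=\av\Big(|\widehat u_c(\omega)|^2
\sum_{k\in\Z^d}\widehat\Theta_0(\omega+2\pi k)^2\Big).
\]
The numbers $\widehat\Theta_0(\omega+2\pi k)$ are non-negative and sum to
one, so their squares sum to at most one. This proves (i).

Let $c$ be finitely supported on $\Z$, and let $c^{[n]}_{j,e}=c_{j-n,e}$. For
large $n$ this vector is supported on the scales $j\geq1$, and
$u_{c^{[n]}}(\tau)=2^{-nd/2}V_c(\tau/2^n)$. Since $V_c$ is continuous and
compactly supported, its Riemann sums converge:
\begin{equation}\label{eq:riemann}
\langle c^{[n]},Bc^{[n]}\rangle=2^{-nd}\sum_{\tau\in\Z^d}|V_c(\tau/2^n)|^2
\longrightarrow\langle c,Tc\rangle .
\end{equation}
Part (ii) follows by polarisation. \done

\section{Proofs for Section \ref{sec:fourier}}\label{app:fourier}

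\proofof{Proposition \ref{prop:symbol}} The sets $2^n\Omega$, $n\in\Z$,
partition $\R^d\setminus\{0\}$. Therefore
\[
\langle c,Tc\rangle=\int_\Omega\sum_{n\in\Z}|y_n(x)|^2dx,\qquad
y_n(x)=2^{nd/2}V_c(2^nx)=\sum_j2^{-(j-n)d/2}\Theta(x/2^{j-n})\,c_j .
\]
For fixed $x\in\Omega$ the sequence $y_n(x)$ is absolutely summable, and
$\sum_ny_n(x)e^{-in\theta}=F_\theta(x)\widehat c(\theta)$. Parseval's
identity in $n$ proves (i).

To prove (ii), suppose $v^*\Sigma(\theta)v=0$ for some
$v=(v_e;e\neq0)\in\C^r$. We show that $v=0$. Put $z=2^{-d/2}e^{i\theta}$ and
\[
g(x)=F_\theta(x)v=\sum_{j\in\Z}z^j\,\Theta(x/2^j)v .
\]
Then $\int_\Omega|g|^2=0$, so $g=0$ on $\Omega$ by continuity. Since
$g(2x)=zg(x)$, we have $g=0$ on $\R^d\setminus\{0\}$.

Now evaluate $g$ at $\tau\in\Z^d\setminus\{0\}$. If $j\leq0$, then $\tau/2^j$
is a non-zero lattice point, where $\Theta$ vanishes. By Lemma
\ref{lem:basic}(i), the uniformly convergent series
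\[
u=\sum_{j\geq1}z^j\sum_{e\neq0}v_e\Psi_{j,e}
\]
therefore vanishes on $\Z^d\setminus\{0\}$. So $u=a\delta$ for some $a\in\C$.

The operator $\cU$ is continuous in the supremum norm, so Lemma
\ref{lem:basic}(ii) gives $u=z\sum_{e\neq0}v_e\Psi_{1,e}+z\,\cU u$. We
substitute $u=a\delta$, use $\cU\delta=\mu$, and take Fourier series. With
$\zeta=2^dz$ this gives
\[
a=\zeta\sum_{e\neq0}v_ep_e(\omega)+\zeta a\,p_0(\omega)
\qquad\textrm{for all }\omega .
\]
For $e,f\in\{0,1\}^d$, the value $p_e(\pi f)$ is one if $e=f$ and zero
otherwise. Setting $\omega=0$ gives $a=\zeta a$. Since
$|\zeta|=2^{d/2}\neq1$, we get $a=0$. Setting $\omega=\pi e$ then gives
$v_e=0$ for each $e\neq0$. \done

\proofof{Theorem \ref{thm:main}} The matrix $\Sigma(\theta)$ is continuous,
periodic and positive definite, so $\lambda_*>0$. Trigonometric polynomials
are dense in $L_2$, so Proposition \ref{prop:symbol}(i) gives
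\begin{equation}\label{eq:infT}
\lambda_*=\inf\{\langle c,Tc\rangle:\|c\|=1,\ c\textrm{ finitely supported on }\Z\}.
\end{equation}
By Theorem \ref{thm:compare}(i), $B\geq\lambda_*I$. By (\ref{eq:riemann})
and (\ref{eq:infT}), no larger constant is possible. The number
$\lambda_{\min}(B_J)$ is the minimum of $\langle c,Bc\rangle$ over unit
vectors on the first $J$ scales, so it decreases to $\lambda_*$. This
proves (i).

For $y\in\ell_2$, the vector $x=\Lambda^{-1/2}B^{-1}\Lambda^{-1/2}y$ lies in
the domain of $A$, and it is the only solution of $Ax=y$ in that domain.
Since $\|\Lambda^{-1/2}\|^2=2^{-d}$, we obtain the bound on $A^{-1}$. The
same argument applies to $A_J$. \done

\section{Proofs for Section \ref{sec:finite}}\label{app:finite}

\proofof{Theorem \ref{thm:decay}} Choose $t>0$ so small that
\[
2r\sum_{k\geq1}2^{-kd/2}(e^{tk}-1)\leq\lambda_*/2 .
\]
Let $h$ be a bounded real function of the scale with
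$|h(i)-h(k)|\leq|i-k|$, and let $M=\mathrm{diag}(e^{th(i)})$. By Lemma
\ref{lem:basic}(iii) and Schur's test,
$\|MB_JM^{-1}-B_J\|\leq\lambda_*/2$ for all $J\leq\infty$. Since
$\lambda_*I\leq B_J\leq I$, a Neumann series gives
\begin{equation}\label{eq:CT}
\|MB_J^{-1}M^{-1}\|\leq2\lambda_*^{-1},\qquad\|MB_JM^{-1}\|\leq3/2 .
\end{equation}
The same bounds hold with $M$ replaced by $M^{-1}$. The choice
$h(i)=\min(|i-l|,|j-l|)$ proves (i).

For (ii), let $P$ be the projection on the first $J$ scales and
$P^\perp=I-P$. From $PBB^{-1}P=P$ we obtain
\[
B_J^{-1}-PB^{-1}P=B_J^{-1}PBP^\perp B^{-1}P .
\]
Take $h(i)=(J-i)_+$, so that $M^{-1}P^\perp M^{-1}=P^\perp$. Then
\[
M(B_J^{-1}-PB^{-1}P)M=(MB_J^{-1}M^{-1})\,P\,(MBM^{-1})\,P^\perp\,(M^{-1}B^{-1}M)\,P .
\]
By (\ref{eq:CT}) the right side has norm at most $6\lambda_*^{-2}$. Reading
off the $(j,l)$ block proves (ii).

For (iii), let $B^{[n]}$ be the operator on sequences indexed by $\Z$ that
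has blocks $B_{j+n,l+n}$ for $j,l>-n$, and acts as the identity on the
remaining scales. Then $\lambda_*I\leq B^{[n]}\leq I$. By Theorem
\ref{thm:compare}(ii), Lemma \ref{lem:basic}(iii) and dominated
convergence, $B^{[n]}c\rightarrow Tc$ for finitely supported $c$. Hence
$B^{[n]}\rightarrow T$ strongly, and
\[
(B^{[n]})^{-1}-T^{-1}=(B^{[n]})^{-1}(T-B^{[n]})T^{-1}\rightarrow0
\]
strongly. By Proposition \ref{prop:symbol}, $T^{-1}$ is the block Toeplitz
operator with spectral density $\Sigma(\theta)^{-1}$. This proves (iii).
\done

\proofof{Corollary \ref{cor:stable}} Put $c=\Lambda^{1/2}S$. Then
$\gamma=u_c$ and $\Lambda^{-1/2}\beta=Bc$. The first claim follows from
Theorem \ref{thm:main}(i) and $\|B\|=1$. With $P$ as above,
\[
\Lambda^{1/2}(\widetilde S-S_{\leq J})
=B_J^{-1}\Lambda^{-1/2}(\widetilde\beta-\beta_{\leq J})+y,\qquad
y=B_J^{-1}PBP^\perp c .
\]
The equation for $y$ is the normal equation stating that $u_y$ is the
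orthogonal projection of $u_{P^\perp c}$ on the span of the first $J$
scales. Hence
$\lambda_*\|y\|^2\leq\|u_y\|^2\leq\|u_{P^\perp c}\|^2\leq\|P^\perp c\|^2$.
Together with $\|B_J^{-1}\|\leq\lambda_*^{-1}$ this gives the second claim.
\done

\section{Proofs for Section \ref{sec:daub}}\label{app:daub}

\proofof{Lemma \ref{lem:octave}} For $k\in\Z$ let
$w_k=\pi^{-1}\int_{2^k\pi}^{2^{k+1}\pi}\widehat\Psi(\omega)d\omega\geq0$.
Since $\psi$ has unit norm, $\sum_kw_k=1$. By (\ref{eq:facts}),
$\widehat\Psi(2\omega)=\widehat\Phi(\omega)-\widehat\Phi(2\omega)$. As
$\widehat\Phi(0)=1$ and $\widehat\Phi$ vanishes at infinity, telescoping
gives $\sum_k\widehat\Psi(2^k\omega)=1$ for $\omega\neq0$. Integrating over
$[\pi,2\pi]$ gives $\sum_k2^{-k}w_k=1$.

For $k\neq0$ we have $2^{k/2}+2^{-k/2}\geq3/\sqrt2$, that is,
$2^{-k/2}\leq\frac\kappa2(1+2^{-k})$. The two sums just computed give
\begin{equation}\label{eq:off}
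\sum_{k\neq0}2^{-k/2}w_k\leq\kappa(1-w_0).
\end{equation}

Let $c$ be real and finitely supported. The function
$\widehat V_c(\omega)=\sum_jc_j2^{j/2}\widehat\Psi(2^j\omega)$ is real and
even. We apply the Cauchy-Schwarz inequality on each interval
$[2^{-n}\pi,2^{1-n}\pi]$ and obtain
\[
\langle c,Tc\rangle=\frac1\pi\int_0^\infty\widehat V_c^{\,2}
\geq\sum_{n\in\Z}2^n\Big(\frac1\pi\int_{2^{-n}\pi}^{2^{1-n}\pi}\widehat V_c\Big)^2
=\sum_{n\in\Z}\Big(\sum_j2^{-(j-n)/2}w_{j-n}c_j\Big)^2 .
\]
By the triangle inequality, Young's inequality and (\ref{eq:off}), the right
side is at least $(w_0-\kappa(1-w_0))_+^2\|c\|^2$. Since $T$ is real, real
vectors suffice in (\ref{eq:infT}), and the lemma follows. \done

\medskip
For the Daubechies filter with $N$ vanishing moments, $q$ is a
trigonometric polynomial of degree $2N-1$. Its derivative has zeros of
order $2N-1$ at $0$ and $\pi$. This gives the familiar formula
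\begin{equation}\label{eq:qN}
q(x)=\frac1{I_N}\int_0^x\sin^{2N-1}y\,dy,\qquad
I_N=\int_0^\pi\sin^{2N-1}y\,dy=\frac{\sqrt\pi\,\Gamma(N)}{\Gamma(N+\frac12)} .
\end{equation}
Also, by (\ref{eq:facts}) and $q(x)=p(\pi-x)$,
\begin{equation}\label{eq:prod}
\widehat\Psi(\omega)=p(\pi-\omega/2)\prod_{l\geq2}p(\omega/2^l).
\end{equation}
When $\pi\leq\omega\leq2\pi$, all the arguments of $p$ in (\ref{eq:prod})
lie in $[0,\pi/2]$.

\begin{lemma}\label{lem:w0}
For the Daubechies wavelets with $N\geq2$ we have $w_0>0.6237$.
\end{lemma}
\noindent{\bf PROOF} On $[0,\pi/2]$, the function $2q$ is the distribution
function of the density proportional to $\sin^{2N-1}y$. The ratio of the
densities for $N+1$ and $N$ is increasing in $y$. So on this interval $q$
decreases with $N$ and $p$ increases with $N$. By (\ref{eq:prod}), $w_0$
increases with $N$, and it suffices to treat $N=2$. In that case
\[
q(x)=\tfrac14(1-\cos x)^2(2+\cos x)=\tfrac1{16}(8-9\cos x+\cos3x).
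\]

We first bound $\widehat\Phi$. We have $q(x)=G(\cos x)(1-\cos2x)^2$, where
$G(s)=(2+s)/(16(1+s)^2)$ is decreasing on $[0,1]$. For $0<x\leq\pi/4$ it
follows that
\[
G(\cos x)\leq G(\cos\tfrac\pi4)<0.0581,\qquad
\frac{q(x/2)}{q(x)}=\frac{4G(\cos\frac x2)}{2+\cos x}
\leq\frac{4G(\cos\frac\pi8)}{2+\cos\frac\pi4}<0.073 .
\]
Since $0.0581/(1-0.073)<0.063$, for $0\leq y\leq\pi/2$ we get
\[
\widehat\Phi(y)=\prod_{l\geq1}p(y/2^l)\geq1-\sum_{l\geq1}q(y/2^l)
\geq1-0.063(1-\cos y)^2 .
\]
Let $R(y)=q(2y)p(y)$, so that $\widehat\Psi(4y)=R(y)\widehat\Phi(y)$. Then
$w_0\geq a_1-0.063\,a_2$, where $a_1$ and $a_2$ are the averages of $R(y)$
and $R(y)(1-\cos y)^2$ over $[\pi/4,\pi/2]$. With $C_k=\cos ky$,
\begin{align*}
256R&=64+36C_1-72C_2-49C_3+9C_5+8C_6+\tfrac92C_7-\tfrac12C_9,\\
256R(1-C_1)^2&=42-\tfrac{21}4C_1-63C_2+\tfrac{39}4C_3+24C_4-\tfrac{45}8C_5
-\tfrac32C_6\\
&\qquad+\tfrac78C_7-2C_8+\tfrac38C_9+\tfrac12C_{10}-\tfrac18C_{11}.
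\end{align*}
The average of $C_k$ over $[\pi/4,\pi/2]$ is
$\frac4{\pi k}(\sin\frac{k\pi}2-\sin\frac{k\pi}4)$. Hence
\[
a_1=\frac{64+\frac4\pi\times78.62846\ldots}{256}>0.64106,\qquad
a_2=\frac{42+\frac4\pi\times22.18870\ldots}{256}<0.27443 .
\]
Therefore $w_0>0.64106-0.01729>0.6237$. \done

\proofof{Theorem \ref{thm:daub}} For the Haar wavelet, $\Psi(x)$ equals
$1-3|x|$ for $|x|\leq\frac12$, equals $|x|-1$ for $\frac12\leq|x|\leq1$, and
vanishes elsewhere. Thus $\int\Psi^2=\frac13$, $\int\Psi=0$ and
$\int|x|\Psi(x)dx=-\frac16$. For $k\geq1$ we have
$\Psi(x/2^k)=1-3|x|2^{-k}$ on $[-1,1]$. So $T_{0,0}=\frac13$ and
$T_{0,k}=\frac12\rho^k$, where $\rho=2^{-3/2}$. It follows that
\[
\Sigma(\theta)=\frac13+\sum_{k\geq1}\rho^k\cos k\theta
=-\frac16+\frac{1-\rho^2}{2(1-2\rho\cos\theta+\rho^2)} .
\]
The minimum is at $\theta=\pi$ and equals
$\frac13-\frac\rho{1+\rho}=(10-6\sqrt2)/21<0.0722$. For $N\geq2$, Lemmas
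\ref{lem:octave} and \ref{lem:w0} give
$\lambda_*(N)\geq0.2689^2>0.0723$. This proves (i).

For (ii), let $\nu=\int_0^{\pi/2}q$. Integration by parts in (\ref{eq:qN})
gives
\[
\nu=\frac1{I_N}\int_0^{\pi/2}y\cos^{2N-1}y\,dy .
\]
Using $\sin y\leq y\leq\frac\pi2\sin y$, we get
$1/(2NI_N)\leq\nu\leq\pi/(4NI_N)$. Log-convexity of the Gamma function
gives $\sqrt{\pi/N}\leq I_N\leq\sqrt{\pi/(N-1/2)}\leq\sqrt{2\pi/N}$. Hence
\[
\frac1{2\sqrt{2\pi N}}\leq\nu\leq\frac{\sqrt\pi}{4\sqrt N}.
\]
The function $q$ is convex on $[0,\pi/2]$ and $q(0)=0$, so
$q(x/2)\leq q(x)/2$ there. By (\ref{eq:prod}), for $\pi\leq\omega\leq2\pi$,
\[
1-\widehat\Psi(\omega)\leq q(\pi-\omega/2)+2q(\omega/4).
\]
Integrating gives $1-w_0\leq10\nu/\pi\leq2.5/\sqrt{\pi N}$. By Lemma
\ref{lem:octave} and the inequality $(1-s)_+^2\geq1-2s$,
\[
\lambda_*(N)\geq1-2(1+\kappa)(1-w_0)\geq1-6N^{-1/2}.
\]
In the other direction,
$\lambda_*(N)\leq B_{1,1}=2\,\av(q^2)=1-2\,\av(pq)$. Since $p\geq\frac12$ on
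$[0,\pi/2]$, we have $\av(pq)=\frac2\pi\int_0^{\pi/2}pq\geq\nu/\pi$. Thus
$1-\lambda_*(N)\geq1/(\pi\sqrt{2\pi N})\geq\frac18N^{-1/2}$. \done

\section{Proofs for Section \ref{sec:diff}}\label{app:diff}

\proofof{Theorem \ref{thm:diff}} Let $u=\sum_lx_l\Psi_l$, so that the
quadratic form in the theorem is $\|\Delta^mu\|^2$. We recover the $x_j$
from $u$ by functionals that annihilate polynomials, and then bound these
functionals. Below, $C$ denotes constants that depend only on $m$ and the
wavelet.

Define $(\cD v)(\tau)=v(2\tau)$, $\cL=I-\cU\cD$ and $\eta=\delta-\mu$. By
Lemma \ref{lem:basic}(i), $\cD\Psi_l=\Psi_{l-1}$ for $l\geq2$, and
$\cD\Psi_1=\cD\delta=\delta$. Also $\Psi_1=2\delta-\mu$, because $q=1-p$.
With Lemma \ref{lem:basic}(ii) this gives
\[
\cL\delta=\eta,\qquad\cL\Psi_1=2\eta,\qquad\cL\Psi_l=0\quad(l\geq2).
\]
Consequently, for every $j\geq1$,
\begin{equation}\label{eq:y}
\cL\cD^{j-1}u=y_j\eta,\qquad\textrm{where }y_j=x_1+\dots+x_{j-1}+2x_j .
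\end{equation}

The sequence $\eta$ is symmetric and vanishes at the even integers. It is
non-zero, since its sum is $-1$. Let $K\geq1$ be the largest point of its
support, which is odd, and define
\[
\ell(v)=\sum_{i=0}^m(-1)^i\binom mi(\cL v)(K+2i).
\]
By (\ref{eq:y}), $\ell(\cD^{j-1}u)=y_j\eta(K)$. For odd $\tau$ we have
\[
(\cL v)(\tau)=v(\tau)-\sum_{n\ \mathrm{odd},\,|n|\leq K}\mu(n)v(\tau-n).
\]
So $\ell(v)$ is a fixed linear combination of $v(0),\ldots,v(2H)$, where
$H=K+m$. If $v$ is a polynomial of degree less than $m$, then so is the
right side of the last display, and therefore $\ell(v)=0$.

By Newton's formula there is a polynomial $P$ of degree less than $m$ such
that, for all integers $s\geq0$,
\[
u(s)=P(s)+\sum_{i=0}^{s-m}\binom{s-1-i}{m-1}\Delta^mu(i).
\]
We use this at $s=2^{j-1}\tau$ for $0\leq\tau\leq2H$. The polynomial
contributes nothing to $\ell(\cD^{j-1}u)$, and the binomial coefficients are
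at most $s^{m-1}$. Hence
\[
|y_j|\leq C2^{j(m-1)}\sum_{0\leq i<H2^j}|\Delta^mu(i)| .
\]
Let $g_0$ be the $\ell_2$ norm of $\Delta^mu$ on $[0,H)$, and for $n\geq1$
let $g_n$ be its $\ell_2$ norm on $[H2^{n-1},H2^n)$. Put
$\varrho=2^{1/2-m}<1$. The Cauchy-Schwarz inequality on each block gives
\[
\varrho^j|y_j|\leq C\sum_{n=0}^j2^{-(j-n)/2}g_n .
\]
By Young's inequality,
$\sum_j\varrho^{2j}y_j^2\leq C\sum_ng_n^2\leq C\|\Delta^mu\|^2$.

It remains to pass from $y$ to $x$. Let $s_0=0$ and $s_j=x_1+\dots+x_j$. Then
$y_j=2s_j-s_{j-1}$, so $s_j=\sum_{i=1}^j2^{-(j-i+1)}y_i$ and
\[
\varrho^j|s_j|\leq\sum_{i=1}^j(\varrho/2)^{j-i}\varrho^i|y_i| .
\]
Using Young's inequality once more, and $x_j=s_j-s_{j-1}$, we obtain
$\sum_j2^{j(1-2m)}x_j^2\leq C\|\Delta^mu\|^2$. This is the required bound.
\done

\end{document}
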